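\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lev}{lev}

\title{The lower threshold bias of the Avoider-Enforcer $H$-game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a graph $H$ and a positive integer $b$, the strict $(1:b)$ Avoider-Enforcer $H$-game is played on the edges of $K_n$. In each round Avoider claims exactly one edge and Enforcer exactly $b$, and Avoider loses if she builds a copy of $H$. For every graph $H$ with at least two edges, we prove that the lower threshold bias of this game has order $n^{1/m(H)}$, where $m(H)$ is the maximum density of $H$. This was previously known when no component of $H$ has more than one cycle. We also show that the upper threshold bias has a larger order than the lower one precisely when some edge of $H$ lies in all of its densest subgraphs, in which case the gap is polynomial.
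\end{abstract}

\maketitle

\begin{center}MSC2020: 91A24, 05C57, 05D40.\end{center}

\section{Introduction}\label{secintro}

Let $X$ be a finite set, let $\cF$ be a family of subsets of $X$, and let $b$ be a positive integer. In the \emph{strict $(1:b)$ Avoider-Enforcer game} on $(X,\cF)$, two players claim elements of the \emph{board} $X$ in rounds. In each round Avoider claims exactly one unclaimed element, and then Enforcer claims exactly $b$ (or all that remain, if there are fewer). Enforcer wins if Avoider ends up owning every element of some \emph{losing set} $F\in\cF$, and Avoider wins otherwise. These games are the mis\`ere versions of Maker-Breaker games; see~\cite{Beck,HKSS} for background.

The outcome is sensitive to the arithmetic of $b$. Suppose that the losing sets are disjoint pairs, that the board has one further element, and that $b$ is odd. Before each move of Avoider the number of unclaimed elements is odd, so she never has to enter an untouched pair. She therefore wins, however many pairs there are. (Games with disjoint losing sets are studied in general by Ferber, Krivelevich and Naor~\cite{FKN}.) Effects of this kind mean that the winner need not be monotone in $b$, and so Hefetz, Krivelevich and Szab\'o~\cite{HKS} introduced two parameters.
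\begin{itemize}
\item {\bf The lower threshold bias} is the largest integer $b_0$ such that Enforcer wins for every $b\le b_0$.
\item {\bf The upper threshold bias} is the largest integer $b$ for which Enforcer wins.
\end{itemize}

This paper concerns the \emph{$H$-game}, where $H$ is a fixed graph with at least two edges, the board is $E(K_n)$, and the losing sets are the copies of $H$. We write $f^-_H(n)$ and $f^+_H(n)$ for its lower and upper threshold biases. Define
$$m(H):=\max_{J\subseteq H,\ v(J)\ge1}\frac{e(J)}{v(J)},$$
and call a subgraph attaining this maximum \emph{densest}. The threshold probability for $G_{n,p}$ to contain $H$ is $n^{-1/m(H)}$~\cite{Bol}. Since Avoider receives a $1/(b+1)$ share of the edges, random play suggests that Enforcer should win for all $b$ up to about $n^{1/m(H)}$.

Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{rules} confirmed this for the path on three vertices, and Grzesik, Mikala\v cki, Nagy, Naor, Patk\'os and Skerman~\cite{stars} did so for stars. Bednarska-Bzd\c ega~\cite{BB} proved that $f_H^-(n)=O(n^{1/m(H)}\log n)$ for all $H$. The strongest result to date is due to Bednarska-Bzd\c ega, Ben-Eliezer, Gishboliner and Tran.

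\begin{thm}[\cite{BBGT}]\label{known}
Let $H$ be a graph with at least two edges.
\begin{itemize}
\item[(i)] We have $f^-_H(n)=O(n^{1/m(H)})$.
\item[(ii)] If $m(H)\le1$, that is, if no component of $H$ has more than one cycle, then $f^-_H(n)=\Omega(n^{1/m(H)})$.
\end{itemize}
\end{thm}

This leaves open the order of $f_H^-(n)$ when $m(H)>1$, for instance when $H=K_4$. Our main result determines it for every graph.

\begin{thm}\label{main}
For every graph $H$ with at least two edges, $f^-_H(n)=\Theta(n^{1/m(H)})$.
\end{thm}

For example, $f^-_{K_t}(n)=\Theta(n^{2/(t-1)})$ for all $t\ge3$. The analogue of Theorem~\ref{main} for Waiter-Client games was proved by Nenadov~\cite{Nen1}, who has recently extended Waiter's side to all increasing properties~\cite{Nen2}. The example of disjoint pairs shows that no such general statement holds for strict Avoider-Enforcer games.

The \emph{separation conjecture} of~\cite{rules} predicts that $f_H^-(n)=o(f_H^+(n))$ for connected $H$. It was verified for stars in~\cite{stars}, and for all trees and unicyclic graphs in~\cite{BBGT}. Our second result decides, for every graph, whether the two thresholds separate.

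\begin{thm}\label{sep}
Let $H$ be a graph with at least two edges.
\begin{itemize}
\item[(i)] If some edge of $H$ lies in every densest subgraph of $H$, then there exists $\delta>0$ such that $f^+_H(n)\ge n^{1/m(H)+\delta}$ for all sufficiently large $n$.
\item[(ii)] Otherwise $f^+_H(n)=\Theta(n^{1/m(H)})$.
\end{itemize}
\end{thm}

Part (i) applies to every strictly balanced graph, and so to all cliques and all connected regular graphs with at least two edges. Part (ii), which applies for instance to two copies of $K_4$ joined by a long path, is a quick consequence of Theorem~\ref{main} and a lemma from~\cite{BBGT}.

Both theorems come from one criterion for Enforcer's win, which needs some notation. Isolated vertices of $H$ play no role, so we assume that there are none. Put $k:=e(H)$ and $q:=b+1$, and let $r\in\{1,\dots,q\}$ satisfy $r\equiv\binom n2 \pmod q$. Thus Avoider has exactly $r$ edges to choose from in her last move.

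Fix a set $V_0$ of $\lfloor n/2\rfloor$ vertices of $K_n$, and from now on let $\cF$ be the family of edge sets of copies of $H$ inside $V_0$. For a set $J$ of edges inside $V_0$, let $\sigma(J)$ be the proportion of members of $\cF$ that contain $J$. This depends only on the isomorphism type of the graph formed by $J$, so it is also defined for $J\subseteq E(H)$. In that case $\sigma(J)=\Theta(n^{-v(J)})$, where $v(J)$ is the number of vertices covered by $J$. Given $p>0$ and $J$ with $\sigma(J)>0$, put
$$\mu(J):=p^{|J|}/\sigma(J)=\Theta\big(n^{v(J)}p^{|J|}\big).$$

\begin{thm}\label{crit}
There is a constant $c=c(H)>0$ such that the following holds for all $n\ge2v(H)$ and $b\ge1$. Suppose that $p,\rho\in(0,1]$ and a non-empty set $J_0\subseteq E(H)$ satisfy
\begin{itemize}
\item[(i)] $pq\le c$, $pr\le c\rho$ and $p\le\rho^2$;
\item[(ii)] $\mu(J_0)\le1$, and $\mu(J)\ge\rho$ whenever $J_0\subseteq J\subseteq E(H)$;
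\item[(iii)] $\mu(J)\ge1/\rho$ for every non-empty $J\subseteq E(H)$ that does not contain $J_0$.
\end{itemize}
Then Enforcer wins the strict $(1:b)$ $H$-game on $K_n$.
\end{thm}

To deduce Theorem~\ref{main}, take $\rho:=1$, and let $p$ be the maximum of $\sigma(J)^{1/|J|}$ over non-empty $J\subseteq E(H)$, attained at $J_0$. Then $p=\Theta(n^{-1/m(H)})$, and $\mu(J)\ge1=\mu(J_0)$ for all $J$. Since $r\le q$, Enforcer wins whenever $b+1\le c/p$. The upper bound is Theorem~\ref{known}(i).

Our starting point is the argument by which Hancock~\cite{Han}, following Nenadov, Steger and Stojakovi\'c~\cite{NSS}, proved Maker's win in the Rado game on a random set of integers. There the solution-free sets are covered by few containers. Maker takes the role of Breaker in an auxiliary game on the complements of the containers, and wins it by the Erd\H os--Selfridge criterion~\cite{ES}. The argument survives the loss of a positive proportion of the board, which is how Hancock obtains a resilience theorem.

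On the whole of $K_n$, one can expect containers to help only up to the Maker-Breaker threshold bias, which for $K_t$ is $\Theta(n^{2/(t+1)})$~\cite{BL}. We instead run the argument with bounded bias on a few small cliques, called \emph{reserves}. On the main part of the board Enforcer follows a potential function, which tells him which edges to leave for Avoider. The number of these edges may be in the wrong residue class, as in the example of disjoint pairs, but we can make the error bounded. Enforcer corrects it by discarding edges of a reserve. The container argument, with its resilience, shows that a reserve cannot be used up before Avoider has built $H$ in it. At the same time, the reserves are too small for her to shelter in for long.

Section~\ref{secreserve} analyses the play on a reserve and Section~\ref{secenf} proves Theorem~\ref{crit}. Section~\ref{secrem} contains the proof of Theorem~\ref{sep} and some open problems.

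\section{Proof of Enforcer's win on a reserve}\label{secreserve}

We need the following weak form of the container theorem for clique-free graphs, due to Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}.

\begin{thm}[\cite{BMS,ST}]\label{containers}
Let $h\ge3$ and $\delta>0$, and let $s$ be sufficiently large. There is a family of at most $2^{\delta s^2}$ subgraphs of $K_s$, each with at most $(1-\frac1{h-1}+\delta)\binom s2$ edges, such that every $K_h$-free subgraph of $K_s$ is contained in one of them.
\end{thm}

In the \emph{reserve game}, all edges of $K_s$ are initially \emph{available}, and they are removed one at a time until none is left. At each turn either Avoider claims an available edge or Enforcer discards one. The order of the turns is arbitrary, and Enforcer does not know it in advance. A \emph{run} is a maximal block of consecutive discards. The \emph{excess} of a play is the sum of $\max\{0,\ell-k\}$ over the lengths $\ell$ of its runs.

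The potential in the next proof is the version of the Erd\H os--Selfridge potential used in~\cite{HKS}, with the roles of the players exchanged.

\begin{lemma}\label{reserve}
There exist $\gamma>0$ and $s_0$, depending only on $H$, such that for all $s\ge s_0$ Enforcer has a strategy in the reserve game on $K_s$ with the following property. At the end of every play with excess at most $\gamma s^2$, Avoider's graph contains $H$.
\end{lemma}

\begin{proof}
Put $h:=v(H)\ge3$, $z:=1+1/k$ and $\gamma:=1/(32h)$. Apply Theorem~\ref{containers} with some $\delta\le1/(2h)$ satisfying $2^\delta\le z^{2\gamma}$, and let $\mathcal S$ be the family of complements of the containers. Then $|\mathcal S|\le z^{2\gamma s^2}$, and every $S\in\mathcal S$ has at least $\frac1{2h}\binom s2\ge4\gamma s^2$ edges. If Avoider claims an edge of every $S\in\mathcal S$, then her graph lies in no container, so it contains $K_h$ and hence $H$.

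Give $S\in\mathcal S$ weight $0$ if Avoider has claimed one of its edges. Otherwise give it weight $z^{-a}$, where $a$ is the number of its available edges. Let $\Phi$ be the total weight, so that initially $\Phi\le z^{-2\gamma s^2}$. The weight of an available edge is the total weight of the sets containing it. Enforcer always discards an edge of minimum weight.

Discarding an edge of weight $w$ increases $\Phi$ by $w/k\le\Phi/k$, and does not decrease the weight of any other edge. When Avoider claims an edge of weight $w'$, the value of $\Phi$ drops by $w'$. Every edge discarded in the run just before this move had weight at most $w'$ when it was discarded. So her move cancels the increase caused by the last $k$ discards of that run (or by all of them, if there are fewer). At most $\gamma s^2+k$ discards are not cancelled in this way, and each multiplies $\Phi$ by at most $z$. Hence at the end $\Phi\le z^{k-\gamma s^2}<1$, provided that $s$ is large. A set $S\in\mathcal S$ containing no edge of Avoider would then have weight $1$, so there is no such set.
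\end{proof}

\section{Proof of Enforcer's win in Theorem~\ref{crit}}\label{secenf}

The proof has three parts, which we then combine with Lemma~\ref{reserve}.
\begin{enumerate}[label=(S\arabic*)]
\item {\bf A reduction to offers.} Enforcer can make Avoider choose from any set of unclaimed edges whose size is $r$ modulo $q$.\label{S1}
\item {\bf A trimming lemma.} A weighted hypergraph can be cut down to a prescribed size modulo $q$, up to a bounded error. Little weight is lost, and every remaining vertex keeps a constant fraction of its degree.\label{S2}
\item {\bf A potential function.} This measures Enforcer's progress inside $V_0$, and confines the degrees to a bounded number of scales.\label{S3}
\end{enumerate}

\medskip
{\bf \ref{S1} A reduction to offers.}

\begin{lemma}\label{offer}
Suppose that the game is about to start, or that Avoider has just moved. Let $O$ be a non-empty set of unclaimed edges with $|O|\equiv r\pmod q$. Then Enforcer can force Avoider to be the first to claim an edge of $O$.
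\end{lemma}

\begin{proof}
Whenever Enforcer is to move, the number of unclaimed edges is $r-1$ modulo $q$. While $O$ is untouched, the number of unclaimed edges outside $O$ is therefore $-1$ modulo $q$, and so is at least $b$. Enforcer claims $b$ of these. The game cannot end while $O$ is untouched.
\end{proof}

We say that Enforcer \emph{offers} $O$. Once Avoider has claimed some $x\in O$, all edges of $O\setminus\{x\}$ are still unclaimed and he may make his next offer. We ignore any edges that she claims outside the current offer.

\medskip
{\bf \ref{S2} A trimming lemma.}
In this part a \emph{weighted hypergraph} has a finite vertex set $Y$ and finitely many non-empty hyperedges, each of size at most $k$ and of positive weight. Hyperedges may be repeated, and every vertex lies in at least one. For $S\subseteq Y$, let $d(S)$ be the total weight of the hyperedges containing $S$. The \emph{degree} of a vertex $y$ is $d(y):=d(\{y\})$, and $\vol(S):=\sum_{y\in S}d(y)$. The hypergraph \emph{induced} on $Y'\subseteq Y$ consists of the hyperedges contained in $Y'$.

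\begin{lemma}\label{closure}
For every $S\subseteq Y$ there is a set $Z$ with $S\subseteq Z\subseteq Y$ and $\vol(Z)\le2k\vol(S)$, such that each $y\in Y\setminus Z$ has degree at least $d(y)/(2k)$ in the hypergraph induced on $Y\setminus Z$.
\end{lemma}

\begin{proof}
Start with $Z=S$, and add vertices violating the degree condition one at a time until none remains. Let $W$ be the total weight of the hyperedges meeting the final set $Z$. Then $\vol(Z)\le kW$, and $W\le\vol(S)+\vol(Z)/(2k)\le\vol(S)+W/2$. Thus $W\le2\vol(S)$.
\end{proof}

The choice of a degree class and of a random subfamily in the next proof has a counterpart in~\cite[Section~3]{Nen2}. The additional difficulty here is that deleting one vertex can force us to delete others, while we must control the total number deleted.

\begin{lemma}\label{trim}
There is a constant $C=C(k)\ge1$ such that the following holds. Let $q\in\mathbb N$ and $\Delta>0$, and suppose that at least $Cq$ vertices of a weighted hypergraph have degree in $[\Delta,2\Delta)$. Then for every integer $t$ there is a set $Y'\subseteq Y$ such that
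\begin{itemize}
\item[(i)] $|Y'|\equiv t+i\pmod q$ for some $i\in\{0,\dots,k-1\}$;
\item[(ii)] each $y\in Y'$ has degree at least $d(y)/C$ in the hypergraph induced on $Y'$;
\item[(iii)] the hyperedges not contained in $Y'$ have total weight at most $Cq\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The constant $\Lambda=\Lambda(k)$ is fixed in Step~2, and $C$ is large in terms of $k$ and $\Lambda$.

{\bf Step 1: removing vertices of very small degree.}
For $j\in\mathbb Z$, let \emph{class $j$} consist of the vertices with degree in $[(8k)^j,(8k)^{j+1})$. As $C\ge2\Lambda$, some class $j$ with $(8k)^j<2\Delta$ has at least $\Lambda q$ vertices. Rescale the weights and $\Delta$ by a power of $8k$ so that the lowest class with at least $\Lambda q$ vertices is class $0$. Then $\Delta>1/2$.

The vertices of degree less than $1/(8k)$ have volume at most $\Lambda q\sum_{j\ge1}(8k)^{-j}\le\Lambda q/(4k)$. Applying Lemma~\ref{closure} to them gives a set $Z_0$ with $\vol(Z_0)\le\Lambda q/2$. In particular, $Z_0$ contains at most $\Lambda q/2$ vertices of class $0$.

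Pass to the hypergraph induced on $Y_1:=Y\setminus Z_0$, and multiply its weights by $16k^2$. In Steps~2 and~3, $d$ and $\vol$ refer to this new hypergraph. All its degrees are at least $1$, and at least $\Lambda q/2$ vertices have degree at most $B:=128k^3$. Call the latter vertices \emph{light}.

{\bf Step 2: finding sets that can be restored together.}
Define $\beta_1:=1$ and
$$\eta_j:=\frac{\beta_j^3}{64k^3B^2},\qquad\beta_{j+1}:=\frac{\eta_j\beta_j}{B}\qquad(1\le j\le k).$$
Call a set $S$ of size $j\le k+1$ \emph{tight} if $d(S)\ge\beta_jd(y)$ for all $y\in S$. Singletons are tight, and no set of size $k+1$ is tight. For each light vertex choose a maximal tight set $S$ containing it. If $|S|=j$, then
\begin{equation}\label{tight}
\beta_j\le d(S)\le B,\qquad d(y)\le B/\beta_j\ \text{ for }y\in S,\qquad d(S\cup\{z\})\le\eta_jd(z)\ \text{ for }z\notin S.
\end{equation}
For the last inequality, note that maximality gives $d(S\cup\{z\})<\beta_{j+1}\max\{d(z),B/\beta_j\}$, and that both $d(z)$ and $B/\beta_j$ are at least $1$.

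For some $\ell\le k$, at least $\Lambda q/(2k^2)$ distinct chosen sets have size $\ell$. Write $\beta:=\beta_\ell$ and $\eta:=\eta_\ell$. A vertex $y$ lies in at most $2^k/\beta$ tight sets of size $\ell$, because $\sum_{S\ni y}d(S)\le2^kd(y)$. So we can greedily find pairwise disjoint chosen sets $S_1,\dots,S_N$ of size $\ell$ with $N\ge\Lambda q\beta/(2^{k+1}k^3)$. Fix $\Lambda$ so large that $\pi:=2q/N\le\eta/k$, whatever the value of $\ell$.

{\bf Step 3: choosing a sparse subfamily.}
Put $a_i(z):=d(S_i\cup\{z\})$ if $z\notin S_i$, and $a_i(z):=0$ otherwise. By~\eqref{tight} and the disjointness of the $S_i$,
$$a_i(z)\le\eta d(z),\qquad\sum_{i}a_i(z)\le kd(z),\qquad\sum_za_i(z)\le kB.$$
Let $I$ be a uniformly random subset of $\{1,\dots,N\}$ of size $2q$, and put $\lambda(z):=\sum_{i\in I}a_i(z)$. Then
$$\mathbb E[\lambda(z)^2]\le\pi\sum_ia_i(z)^2+\pi^2\Big(\sum_ia_i(z)\Big)^2\le2\pi\eta\,d(z)\sum_ia_i(z).$$
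We may therefore fix $I$ such that $\sum_z\lambda(z)^2/d(z)\le2\pi\eta NkB=4q\eta kB$.

Apply Lemma~\ref{closure} to $\bigcup_{i\in I}S_i$. By~\eqref{tight}, the resulting set $Z$ has $\vol(Z)\le4k^2Bq/\beta$. The Cauchy--Schwarz inequality gives
$$\Big(\sum_{z\in Z}\lambda(z)\Big)^2\le\vol(Z)\sum_z\frac{\lambda(z)^2}{d(z)}\le\frac{16k^3B^2\eta q^2}{\beta}=\Big(\frac{\beta q}2\Big)^2.$$
Hence there are $q$ indices $i\in I$ with $\sum_{z\in Z}a_i(z)\le\beta/2\le d(S_i)/2$. For each of them, the hyperedges whose intersection with $Z$ is exactly $S_i$ have total weight at least $d(S_i)/2$. This is at least $\beta d(y)/2$ for every $y\in S_i$.

Let $Y'$ be the union of $Y_1\setminus Z$ and $j$ of these $q$ sets. As $j$ goes from $0$ to $q$, the size of $Y'$ increases by $\ell\le k$ at each step and by at least $q$ in total. So some choice of $j$ satisfies (i). Each vertex of $Y_1\setminus Z$ keeps at least a $1/(2k)^2$ fraction of its original degree, and each vertex of a restored set keeps at least a $\beta/(4k)$ fraction. This gives (ii). Finally, every hyperedge not contained in $Y'$ meets $Z_0\cup Z$. In the normalisation where $\Delta>1/2$, these hyperedges have total weight at most $\Lambda q/2+4k^2Bq/\beta$, which gives (iii).
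\end{proof}

{\bf \ref{S3} A potential function.}
With $C$ as in Lemma~\ref{trim}, put
$$\eps:=2^{-k-2},\qquad\theta:=\frac1{4C+4},\qquad D:=\frac{2^k}{\eps\theta^{2k}}.$$
A \emph{state} consists of disjoint sets $A$ and $Y$ of edges inside $V_0$, a family $\cG\subseteq\cF$ whose members lie in $A\cup Y$, and a factor $\phi(x)\in\{1/p,\rho/p\}$ for each $x\in A$. During the game, the edges of $A$ will belong to Avoider and those of $Y$ will be unclaimed. We call $x\in A$ \emph{discounted} if $\phi(x)=\rho/p$. Discounts matter only for Theorem~\ref{sep}, and a reader interested in Theorem~\ref{main} may take $\rho=1$. We take $c\le1/4$, so that $\phi(x)\ge\rho/p\ge4$ by Theorem~\ref{crit}(i).

For $J\subseteq A\cup Y$ and $x\in Y$, define
$$u(J):=\sigma(J)\prod_{y\in J\cap A}\phi(y),\qquad d(x):=\sum_{F\in\cG:\,x\in F}u(F).$$
If $\sigma(J)>0$, then
\begin{equation}\label{ubound}
u(J)=\rho^{\,j}\,p^{|J\cap Y|}/\mu(J),\qquad\text{where $j$ is the number of discounted edges in $J$.}
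\end{equation}
The \emph{potential} of the state is
$$\Psi:=\sum_{F\in\cG}u(F)\;-\sum_{\substack{\{F,F'\}\subseteq\cG\\F\ne F'}}\eps\,\theta^{|(F\cup F')\cap A|}\,\frac{u(F)u(F')}{u(F\cap F')}\;-\sum_{J\subseteq A\cup Y}\eps\,\theta^{|J\cap A|}\,u(J).$$
We call the summands of the second sum \emph{pair terms} and those of the third \emph{single terms}. Subtracting a sum over pairs from an Erd\H os--Selfridge potential is an idea from Beck's game-theoretic second moment method~\cite{Beck}.

In the \emph{initial state}, $A$ is empty, $Y$ consists of all edges inside $V_0$, and $\cG=\cF$. Here $u=\sigma$. We have $\sum_F\sigma(F)=1$ and $\sum_J\sigma(J)=2^k$, and for each $F\in\cF$,
$$\sum_{F'\in\cF}\frac{\sigma(F')}{\sigma(F\cap F')}\le\sum_{J\subseteq F}\ \sum_{F'\supseteq J}\frac{\sigma(F')}{\sigma(J)}=2^k.$$
So initially $\Psi\ge1-2\eps2^k=1/2$.

To \emph{restrict} a state to $Y'\subseteq Y$ is to replace $Y$ by $Y'$ and to remove from $\cG$ all members not contained in $A\cup Y'$. This lowers $\Psi$ by at most the sum of $u(F)$ over the removed members. A state is \emph{tidy} if
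\begin{enumerate}[label=(T\arabic*)]
\item for each $F\in\cG$, the pair terms involving $F$ sum to at most $u(F)$;\label{T1}
\item for each $x\in Y$, the single terms with $x\in J$ sum to at most $d(x)$.\label{T2}
\end{enumerate}
If \ref{T1} fails for $F$, then removing $F$ from $\cG$ increases $\Psi$. If \ref{T2} fails for $x$, then restricting to $Y\setminus\{x\}$ increases $\Psi$. By repeating these operations we can \emph{tidy} any state without lowering its potential.

\begin{lemma}\label{tidy}
Every tidy state has the following properties.
\begin{itemize}
\item[(i)] If $x\in Y$ and $x\in J\subseteq A\cup Y$, then $d(x)\ge u(J)/D$.
\item[(ii)] If $F\in\cG$, then $\Psi\le D\max_{J\subseteq F}u(J)$, and $d(x)\le D\max_{x\in J\subseteq F}u(J)$ for each $x\in F\cap Y$.
\item[(iii)] Restrict the state to $Y'\subseteq Y$, and let $d'$ be the new degree function. Suppose that $x\in Y'$ has $d'(x)\ge d(x)/C$. Then moving $x$ from $Y'$ to $A$ raises the potential of the restricted state by at least $\phi(x)d(x)/(2C)$.
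\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \ref{T2}. For (ii), note that for each $J\subseteq F$,
$$\sum_{F'\in\cG:\,F\cap F'=J}u(F')\le\frac{u(J)}{\eps\theta^{2k}}.$$
This is trivial if $J=F$ and follows from \ref{T1} otherwise. Now sum over all $J\subseteq F$, or over those containing $x$.

For (iii), the move multiplies $u(F)$ by $\phi(x)$ for each $F$ containing $x$. So the first sum in $\Psi$ grows by $(\phi(x)-1)d'(x)$. The pair terms with $x\in F\cup F'$ and the single terms with $x\in J$ are multiplied by $\theta\phi(x)$, and no other terms change. Before the move, these pair terms sum to at most $d'(x)$ by \ref{T1}, and these single terms sum to at most $d(x)\le Cd'(x)$ by \ref{T2}. As $\phi(x)\ge4$, the net gain is at least
$$\big(\phi(x)-1-\theta\phi(x)(1+C)\big)d'(x)=\big(\tfrac34\phi(x)-1\big)d'(x)\ge\tfrac12\phi(x)d'(x).\qedhere$$
\end{proof}

In a tidy state every $x\in Y$ lies in a member of $\cG$, by Lemma~\ref{tidy}(i). Define its \emph{level} to be
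$$\lev(x):=\min_{F\in\cG:\,x\in F}\ \max_{J:\,x\in J\subseteq F}u(J).$$
Lemma~\ref{tidy} gives
\begin{equation}\label{level}
\lev(x)/D\le d(x)\le D\lev(x).
\end{equation}
During the game $\cG$ will only shrink and the values $u(J)$ will only grow, so the level of an edge never decreases.

Every level is at least $u(\{x\})=k/\binom{|V_0|}2\ge n^{-2}$. It also has the form $\sigma(J)p^{-i}\rho^j$, with $J\subseteq E(H)$ and $0\le j\le i\le k$. Let $\cT$ be the set of numbers of this form that lie in $[n^{-2},p]$. Then $|\cT|\le M:=2^k(k+1)^2$, and every level not exceeding $p$ belongs to $\cT$.

\medskip
{\bf Assembling the strategy.}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $\gamma$ and $s_0$ be as in Lemma~\ref{reserve}, and put
$$L:=C(2\log_2D+1),\qquad\alpha:=\frac1{8M^2CD}.$$
We take $c$ sufficiently small in terms of all these constants, each of which depends only on $H$.

For each $\tau\in\cT$, let the \emph{reserve} $R_\tau$ be the edge set of a clique on $s_\tau:=\lfloor\sqrt{\alpha/(q\tau)}\rfloor$ vertices. Since $s_\tau\le\sqrt\alpha\,n\le n/(2M)$, we can choose these cliques to be vertex-disjoint from each other and from $V_0$. Since $q\tau\le qp\le c$, we have
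\begin{equation}\label{ressize}
s_\tau\ge s_0,\qquad s_\tau^2\ge\frac{\alpha}{4q\tau},\qquad|R_\tau|\le\frac\alpha{q\tau}.
\end{equation}
Enforcer keeps track of a separate reserve game on each $R_\tau$, in which he follows the strategy of Lemma~\ref{reserve}. Discarding an edge simply means leaving it out of all future offers.

If Avoider ever owns a copy of $H$, then Enforcer has won. So in what follows we assume that she does not yet own one. In particular, every member of $\cG$ meets $Y$.

Enforcer begins with the initial state and plays one \emph{stage} for each $\tau\in\cT$, in increasing order. Stage $\tau$ consists of \emph{iterations} of the following four steps.
\begin{enumerate}[label=(E\arabic*)]
\item Tidy the state. If fewer than $Lq$ edges of $Y$ have level $\tau$, restrict the state to the other edges of $Y$ and end the stage.\label{E1}
\item Let $w$ be the number of available edges in the reserves $R_{\tau'}$ with $\tau'\ge\tau$. Form the weighted hypergraph on $Y$ that has a hyperedge $F\cap Y$ of weight $u(F)$ for each $F\in\cG$. Apply Lemma~\ref{trim} to it with $t:=r-w$, obtaining $Y'$ and $i$. Restrict the state to $Y'$.\label{E2}
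\item If the previous iteration of this stage ended with Avoider claiming an edge of a reserve, discard $i$ edges of that reserve. Otherwise, and in the first iteration of the stage, discard $i$ edges of $R_\tau$.\label{E3}
\item Offer $Y'$ together with all available edges of the reserves $R_{\tau'}$ with $\tau'\ge\tau$. If Avoider claims an edge of a reserve, record this in the corresponding reserve game. If she claims $x\in Y'$, move $x$ to $A$. Set $\phi(x):=\rho/p$ if $d(x)\ge\tau/(\rho D)$, and $\phi(x):=1/p$ otherwise. Here $d(x)$ is the degree in the tidy state of \ref{E1}.\label{E4}
\end{enumerate}

Since levels never decrease, all edges of $Y$ have level at least $\tau$ in every tidy state of stage $\tau$. In \ref{E2} at least $Lq$ of them have degree in $[\tau/D,D\tau]$, by~\eqref{level}. So Lemma~\ref{trim} applies with some $\Delta\le D\tau$, and the restriction in \ref{E2} lowers $\Psi$ by at most $CDq\tau$. The set offered in \ref{E4} has size $|Y'|+w-i\equiv r\pmod q$. Its edges are unclaimed, since each offer after the first is contained in what is left of the previous one.

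The next two claims concern the play for as long as the strategy has been followed. The third shows that it can always be continued.

\begin{claim}\label{weights}
At all times, every $F\in\cG$ satisfies the following.
\begin{itemize}
\item[(i)] For $J\subseteq F$ we have $u(J)\le1$, and $u(J)\le p/\rho$ if $J$ meets $Y$.
\item[(ii)] If $|F\cap Y|\ge2$, then there is an edge $x\in F\cap Y$ such that $u(J)\le p$ whenever $x\in J\subseteq F$.
\end{itemize}
\end{claim}

\begin{proof}
Identify $F$ with $E(H)$, so that $J_0\subseteq F$. We first show that if $J_0\subseteq A$, then $J_0$ contains a discounted edge. Let $z$ be the last edge of $J_0$ to enter $A$, say in stage $\tau$, and suppose that no other edge of $J_0$ is discounted. Consider the tidy state of that iteration. There $u(J_0)=p/\mu(J_0)\ge p$ by~\eqref{ubound}, so $d(z)\ge p/D$ by Lemma~\ref{tidy}(i).

As $F\not\subseteq A$, in that state there is also an edge $x\in F\cap Y$ different from $z$. Let $x\in J\subseteq F$. If $J_0\subseteq J$, then $J$ contains both $x$ and $z$, so $u(J)\le p^2/\rho\le\rho p$. Otherwise $\mu(J)\ge1/\rho$, and again $u(J)\le\rho p$. Hence $\tau\le\lev(x)\le\rho p$. It follows that $d(z)\ge\tau/(\rho D)$, so $z$ is discounted.

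By~\eqref{ubound} and the hypotheses on $\mu$, we now have $u(J)\le p^{|J\cap Y|}$ for every $J\subseteq F$, except possibly when $J$ contains $J_0$ and $J_0$ meets $Y$. In this exceptional case $u(J)\le p^{|J\cap Y|}/\rho$ and $|J\cap Y|\ge1$. As $p\le\rho$, this proves (i).

For (ii), choose $x\in F\cap Y$, outside $J_0$ if possible. Then every exceptional set $J$ containing $x$ has $|J\cap Y|\ge2$, so $u(J)\le p^2/\rho\le p$. Every other set $J\subseteq F$ containing $x$ also has $u(J)\le p$.
\end{proof}

Let $g_\tau$ be the number of iterations of stage $\tau$ so far in which Avoider claimed an edge of $Y'$.

\begin{claim}\label{potential}
After every tidying we have $\Psi\ge1/4$, and $g_\tau\le4CD^2p/\tau$ for all $\tau\in\cT$.
\end{claim}

\begin{proof}
Suppose that Avoider claims $x\in Y'$ in an iteration of stage $\tau$. By~\eqref{level} and the choice of $\phi(x)$, we have $\phi(x)d(x)\ge\tau/(Dp)$. Lemmas~\ref{trim}(ii) and~\ref{tidy}(iii) show that this iteration increases $\Psi$ by at least
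$$\frac{\tau}{2CDp}-CDq\tau\ge\frac\tau{4CDp},$$
where we used $pq\le c$.

Suppose instead that she claims an edge of $R_{\tau'}$. Then $\tau'\ge\tau$, so $\Psi$ drops by at most $CDq\tau'$. This happens at most $|R_{\tau'}|$ times. By~\eqref{ressize}, all such iterations together cost at most $MCD\alpha\le1/8$.

Finally, the restriction that ends stage $\tau$ costs at most $Lq\cdot D\tau\le LDc$, by~\eqref{level}. All of these together cost at most $MLDc\le1/8$.

Since initially $\Psi\ge1/2$, after every tidying we have
$$\Psi\ge\frac14+\sum_{\tau\in\cT}\frac{g_\tau\tau}{4CDp}.$$
In particular $\cG$ is non-empty, so $\Psi\le D$ by Lemma~\ref{tidy}(ii) and Claim~\ref{weights}(i). The claim follows.
\end{proof}

\begin{claim}\label{enough}
The reserve used in \ref{E3} always has more than $i$ available edges.
\end{claim}

\begin{proof}
Consider the reserve game on some $R_\tau$, including the discards that are currently due. A run in this game may begin with fewer than $k$ discards made in response to a move of Avoider in $R_\tau$. Every other discard in $R_\tau$ is made during stage $\tau$, either in its first iteration or in an iteration following one in which Avoider claimed an edge of $Y'$. So the excess is at most $k(1+g_\tau)$. By Claim~\ref{potential}, the inequality $\tau\le p$ and~\eqref{ressize},
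$$k(1+g_\tau)\le\frac{5kCD^2p}{\tau}\le\frac{5kCD^2c}{q\tau}\le\gamma s_\tau^2.$$
If $R_\tau$ is the reserve used and has at most $i$ available edges, then discarding them all completes a play of the reserve game with excess at most $\gamma s_\tau^2$. By Lemma~\ref{reserve}, Avoider already owns a copy of $H$, contrary to our assumption.
\end{proof}

Thus \ref{E3} can always be carried out, and the set offered in \ref{E4} is non-empty. By Lemma~\ref{offer}, Enforcer can follow the strategy. Avoider claims an edge in each completed iteration, so every stage ends.

After the last stage, tidy the state once more. Now every edge of $Y$ has level greater than $p$. By Claim~\ref{weights}(ii), each $F\in\cG$ has exactly one edge in $Y$. So Avoider completes a copy of $H$ if she claims any edge of $Y$. Moreover,
$$\sum_{x\in Y}d(x)=\sum_{F\in\cG}u(F)\ge\Psi\ge\frac14,$$
while $d(x)\le Dp/\rho\le Dc/r$ for each $x\in Y$, by Lemma~\ref{tidy}(ii) and Claim~\ref{weights}(i). Hence $|Y|\ge r/(4Dc)\ge r$. Enforcer offers $r$ edges of $Y$ and wins.
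\end{proof}

\section{Proof of Theorem~\ref{sep} and concluding remarks}\label{secrem}

\subsection{Biases with a small remainder}
To use Theorem~\ref{crit} beyond $n^{1/m(H)}$, we need a bias for which $r$ is much smaller than $q$. Lemmas of this kind, for divisors larger than $n$, appear in~\cite{BBGT,stars}. The version we need follows from two standard estimates. Write $e(x):=e^{2\pi ix}$.

The first is van der Corput's derivative test~\cite[Theorems 5.9, 5.11 and 5.13]{Tit}. Let $j\ge2$, $P:=2^{j-1}$ and $Q\ge1$. If $f$ is smooth and $|f^{(j)}|=\Theta(\lambda)$ on $[Q,2Q]$, then
$$\sum_{Q<q\le2Q}e(f(q))=O\big(Q\lambda^{1/(2P-2)}+Q^{1-2/P}\lambda^{-1/(2P-2)}\big).$$
The second is the Erd\H os--Tur\'an inequality~\cite[Chapter~1]{Mon}. Given reals $x_1,\dots,x_T$, an interval $I\subseteq[0,1)$ and $U\ge1$, the number of $x_t$ with fractional part in $I$ is
$$T|I|+O\Big(\frac TU+\sum_{1\le h\le U}\frac1h\Big|\sum_te(hx_t)\Big|\Big).$$

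\begin{lemma}\label{remainder}
For every $\beta\in(0,4/5]$ there exists $\kappa>0$ such that the following holds for all sufficiently large integers $N$. If $N^\beta\le Q\le N^{4/5}$, then there is an integer $q\in(Q,2Q]$ such that the remainder of $N$ modulo $q$ lies in $[1,q^{1-\kappa}]$.
\end{lemma}

\begin{proof}
Write $N=Q^a$, so that $5/4\le a\le1/\beta$. Put $j:=\lfloor a+3/4\rfloor\ge2$ and $P:=2^{j-1}$, and note that $P$ is bounded in terms of $\beta$. For $1\le h\le Q^{1/4}$, the $j$th derivative of $hN/x$ on $[Q,2Q]$ has order $\lambda:=hQ^{a-j-1}$, and $Q^{-7/4}\le\lambda\le Q^{-1/2}$. Since $P\le2P-2\le2P$, the derivative test gives
$$\sum_{Q<q\le2Q}e(hN/q)=O\big(Q^{1-1/(4P)}\big).$$
Choose $\kappa=\kappa(\beta)>0$ smaller than every possible value of $1/(4P)$. Apply the Erd\H os--Tur\'an inequality to the numbers $N/q$, with $U:=Q^{1/4}$ and $I:=(0,(2Q)^{-\kappa}]$. The main term has order $Q^{1-\kappa}$ and the error is $O(Q^{1-1/(4P)}\log Q)$. So for some $q$ the fractional part of $N/q$ lies in $I$, as required.
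\end{proof}

\subsection{Proof of Theorem~\ref{sep}}
For Avoider's side we use the following criterion. It is implicit in~\cite{BB} and stated in~\cite[Section~3]{BBGT}.

\begin{lemma}[\cite{BB,BBGT}]\label{avoider}
Let $\mathcal H$ be a finite collection of graphs, each with at least one edge, such that $\sum_{J\in\mathcal H}n^{v(J)}(b/e(J)+1)^{-e(J)}<1$. Then in the strict $(1:b)$ game on $K_n$, Avoider can ensure that her graph contains no member of $\mathcal H$ before the last round.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sep}]
Write $m:=m(H)$, and identify densest subgraphs with their edge sets.

(i) Suppose that two densest subgraphs $J$ and $J'$ share an edge. Then
$$|J\cap J'|=|J|+|J'|-|J\cup J'|\ge m\big(v(J)+v(J')-v(J\cup J')\big)\ge m\,v(J\cap J'),$$
so $J\cap J'$ is also densest. Hence the intersection $J_0$ of all densest subgraphs, which is non-empty by assumption, is itself densest. The assumption also implies that $H$ is not a matching, so $m\ge2/3$.

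Let $\kappa$ be given by Lemma~\ref{remainder} with $\beta:=1/(2m)$. Choose $\xi>0$ such that $v(J)-|J|/m\ge\xi$ for every non-empty $J\subseteq E(H)$ that is not densest. Let $\delta>0$ be small in terms of $H$, $\kappa$ and $\xi$, and let $n$ be large. Apply Lemma~\ref{remainder} with $N:=\binom n2$ and $Q:=n^{1/m+\delta}+1$. We obtain $q\in(Q,2Q]$ for which $r\le q^{1-\kappa}$. Put
$$b:=q-1,\qquad p:=c/q,\qquad\rho:=n^{-(k+1)\delta}.$$
As $\delta$ is small, $r\le\rho q$ and $p\le\rho^2$. So condition (i) of Theorem~\ref{crit} holds.

For non-empty $J\subseteq E(H)$ we have $\mu(J)=\Theta(n^{v(J)-|J|/m-\delta|J|})$. Thus $\rho\le\mu(J)\le1$ if $J$ is densest, and $\mu(J)\ge n^\xi\rho\ge1/\rho$ otherwise. Every densest subgraph contains $J_0$, so conditions (ii) and (iii) hold too. Therefore Enforcer wins with bias $b\ge n^{1/m+\delta}$.

(ii) The lower bound follows from Theorem~\ref{main}, since $f_H^+(n)\ge f^-_H(n)$. For the upper bound, let $\mathcal H$ be the collection of densest subgraphs of $H$. The hypothesis of Lemma~\ref{avoider} holds whenever $b$ is at least a large constant multiple of $n^{1/m}$, and we let Avoider follow the resulting strategy. If she finishes with a copy of $H$, then before the last round she owned all but at most one of its edges. No edge lies in every densest subgraph, so at that time she owned a member of $\mathcal H$. This is a contradiction.
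\end{proof}

\subsection{Open problems}
Theorem~\ref{sep}(i) does not determine the order of $f^+_H(n)$, and the value of $\delta$ that we obtain is small. Bednarska-Bzd\c ega~\cite{BB} showed that $f_H^+(n)=O(n^{1/m'(H)})$, where $m'(H)$ is the maximum of $(e(J)-1)/v(J)$ over subgraphs $J$ of $H$ with at least one edge. It would be interesting to know whether $f^+_{K_t}(n)=n^{1/m'(K_t)-o(1)}$ as $n\to\infty$. This appears to require much finer information on the divisors of integers just below $\binom n2$ than Lemma~\ref{remainder} provides.

The proof of Theorem~\ref{crit} uses the structure of $K_n$ in two main ways. The function $\sigma$ takes boundedly many values, and there are disjoint reserves of all the required sizes. It is natural to ask for an analogue of Theorem~\ref{main} in which the board is $\{1,\dots,n\}$ and the losing sets are the solutions to a system of linear equations, as in the Rado games of~\cite{Han,KRSS}. Suitable containers are available there, but we have not pursued this.

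\end{document}
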